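\documentclass[11pt,letterpaper]{article}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=red}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPTIME}{\mathsf{BPTIME}}
\newcommand{\mass}{\mathsf{mass}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}

\title{Survivable Network Design in Directed Graphs:\\ The Exponent $\log\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

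\begin{abstract}
In the $k$-connected directed Steiner tree problem ($k$-DST), we seek a cheapest subgraph of a directed graph that has $k$ arc-disjoint paths from a root to each terminal. When an optimal solution uses paths of at most $D$ arcs, the best known approximation ratio for general $k$ is $O(Dk^{D-1}\log n)$ [Laekhanukit, ICALP'16]. The exponential dependence on $D$ has been regarded as unavoidable [Liao, Chen, Laekhanukit, and Zhang, ICALP'22].

We show that the exponent stops growing at about $\log\log n$. We give a $(kD)^{O(\log\log n)}$-approximation algorithm, which runs in quasi-polynomial time when $k$ and $D$ are polylogarithmic. We also prove a hardness factor of $k^{\Omega(\log\log n/\log\log\log n)}$ on acyclic graphs of depth $o(\log\log n)$. For $k,D=\log^{\Theta(1)}n$, the best ratio achievable in quasi-polynomial time is therefore $\exp((\log\log n)^{2\pm o(1)})$, unless NP has randomized quasi-polynomial-time algorithms. The hardness persists when the algorithm is compared with an optimum of superpolynomially larger connectivity. Hence neither the true nor the bicriteria guarantees known for undirected group-connectivity extend to directed graphs with a single source.
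\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of the {\em $k$-connected directed Steiner tree} problem ($k$-DST) consists of a directed multigraph $G=(V,E)$ with arc costs $c:E\to\mathbb{Q}_{\ge0}$, a root $r$, a set $T\subseteq V\setminus\{r\}$ of terminals, and an integer $k$. A subgraph is {\em $k$-connected} if it contains $k$ arc-disjoint paths from $r$ to each terminal. The task is to find a $k$-connected subgraph of minimum cost. This is the basic model of a multicast network that must withstand $k-1$ failures of one-way links. We write $n=|V|+|E|$.

In undirected graphs, the price of high connectivity is at most polynomial in $k$. Jain \cite{Jain01} gave a $2$-approximation for edge-connectivity, and Chuzhoy and Khanna \cite{CK12} gave an $O(k^3\log n)$-approximation for vertex-connectivity. For connectivity between polynomially many pairs of groups, Chalermsook, Grandoni and Laekhanukit \cite{CGL15} obtained connectivity $\Omega(k/\log n)$ at polylogarithmic cost. Chen, Laekhanukit, Liao and Zhang \cite{CLLZ22} then obtained the full connectivity at cost $\poly(k)\,\polylog(n)$, and closed their paper by asking how far their framework reaches towards $k$-DST.

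For directed graphs, the known bounds are exponential. Call a solution {\em $D$-shallow} if every terminal has $k$ arc-disjoint paths from $r$ in it, each with at most $D$ arcs. Let $\OPT_D$ be the minimum cost of such a solution. Laekhanukit \cite{Lae16} showed how to find a solution of cost $O(Dk^{D-1}\log n)\cdot\OPT_D$. For $k=1$ one may assume $D=O(\log n)$ at a logarithmic loss \cite{Zel97,HRZ01}, and the ratio is polylogarithmic. For $k\ge2$, the same depth already makes the bound polynomial in $n$ or worse. Liao, Chen, Laekhanukit and Zhang \cite{LCLZ22} stated hardness factors of $(k/D)^{\Omega(D)}$ and $\Omega(2^{k/2}/k)$, which suggested that nothing much better is possible.

We show that the exponent of $k$ is governed by the size of the graph. A ratio of $(kD)^{O(\log\log n)}$ is achievable for all $k$ and $D$, and an exponent of order $\log\log n/\log\log\log n$ is necessary. For instance, with $k=D=\log n$ the ratio drops from worse than $n$ to $2^{O((\log\log n)^2)}$, and it cannot be made polylogarithmic.

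\subsection{Related Work}

The case $k=1$ is the directed Steiner tree problem. It admits an $O(|T|^{\eps})$-approximation in polynomial time and a polylogarithmic approximation in quasi-polynomial time \cite{CCC99,GLL19}. It is hard to approximate within $\log^{2-\eps}n$ \cite{HK03}. Hajiaghayi and Yun \cite{HY26} recently showed that it has no deterministic polynomial-time $n^{o(1)}$-approximation unless $\mathsf{FPT}=\mathsf{W}[1]$. Quasi-polynomial time is thus the natural setting for ratios of the size considered here. Convex hierarchies were applied to this problem by Rothvo\ss{} \cite{Rot11} and by Friggstad et al.~\cite{FKK14}.

Grandoni and Laekhanukit \cite{GL17} gave a quasi-polynomial-time polylogarithmic approximation for $k=2$. For general $k$, polylogarithmic ratios are known on quasi-bipartite graphs \cite{CLWZ20,Nut21}.

Cheriyan, Laekhanukit, Naves and Vetta \cite{CLNV14} proved that $k$-DST is as hard as Label Cover when $k$ is large. The dependence on $k$ was sharpened in \cite{Lae14,Man19,LCLZ22}. These reductions follow the padding method of Kortsarz, Krauthgamer and Lee \cite{KKL04}: most of the required paths are free, and they serve to obstruct unintended routes. Such instances become easy once the algorithm may settle for the free paths.

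\subsection{Result and Contribution}

Our main result is the following algorithm. The input graph may contain cycles.

\begin{theorem}[Main Result]
\label{thm:main}
There is a randomized algorithm that, given an instance of $k$-DST and an integer $D\ge2$ with $\OPT_D<\infty$, finds a $k$-connected subgraph of expected cost at most
\[
(kD)^{O(\log\log n)}\cdot\OPT_D .
\]
Its expected running time is $n^{\poly(k,D)\cdot\log\log n}$.
\end{theorem}

The {\em depth} of an acyclic graph is the largest number of arcs on a path. On acyclic graphs of depth $D$, the value $\OPT_D$ is the optimum itself. The second result shows that the exponent is nearly the right one, even if a large loss in connectivity is allowed.

\begin{theorem}[Hardness with Connectivity Loss]
\label{thm:hard}
Fix $0<\eps<1$, and let $k=k(n)$ be an efficiently computable integer function with $(\log\log n)^2\le k\le 2^{\log^{1-\eps}n}$. There is
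\[
K=k^{\Omega_\eps(\log\log n/\log\log\log n)}
\]
such that, unless $\NP\subseteq\BPTIME(2^{\polylog(n)})$, no randomized quasi-polynomial-time algorithm distinguishes the following two cases on acyclic graphs of depth $o(\log\log n)$.
\begin{itemize}
\item There is a $K$-connected subgraph of cost at most $2$.
\item Every $k$-connected subgraph has cost more than $K$.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{cor:tight}
Let $k=k(n)$ and $D=D(n)$ be efficiently computable, with $(\log\log n)^2\le k\le\polylog(n)$ and $\log\log n\le D\le k^{O(1)}$. Unless $\NP\subseteq\BPTIME(2^{\polylog(n)})$, the best quasi-polynomial-time approximation ratio for $k$-DST on instances with a $D$-shallow optimum is
\[
k^{(\log\log n)^{1\pm o(1)}} .
\]
\end{corollary}

Taking $k=\lceil\log n\rceil$ in Theorem~\ref{thm:hard} excludes a $\poly(k)\,\polylog(n)$-approximation for $k$-DST. It also excludes, for every fixed $\delta>0$, an algorithm that pays a polylogarithmic factor and delivers only the $\delta$-th power of the requested connectivity. So the theorems of \cite{CLLZ22} and \cite{CGL15} have no analogue in general directed graphs.

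The bounds of \cite{LCLZ22} need a comment. For fixed $k$ and $D$ they are constants, and they are consistent with Theorem~\ref{thm:main}. The bound $(k/D)^{\Omega(D)}$ is, however, stated for $D$ up to $O(\log n)$. For $k=\log n$ and $D=\sqrt{\log n}$ it would exceed $2^{\sqrt{\log n}}$. By Theorem~\ref{thm:main}, no such hardness holds unless NP has randomized quasi-polynomial-time algorithms. That bound should therefore not be read as a statement about growing parameters. We use no result of \cite{LCLZ22}.

Our algorithm has two limitations. It is compared with shallow solutions only, and its running time is quasi-polynomial only for polylogarithmic $k$ and $D$. We do not settle $k$-DST when the optimum needs long paths.

\section{Technique: Overview and Intuition}
\label{sec:overview}

The algorithm of \cite{Lae16} embeds a fractional solution into the tree of all paths that start at $r$, and then applies the rounding of Garg, Konjevod and Ravi \cite{GKR00}. An arc is paid for once for each path that leads to it, and there may be about $k^{D}$ such paths. We reduce this number by cutting paths into shorter pieces.

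We raise the connectivity by one at a time. For each terminal $t$ and each current minimum cut $F$ for $t$, we must buy a path to $t$ that avoids $F$. Suppose that $F$ comes with a short list $B_F$ of {\em junction} arcs. We may then cut the fractional paths at the junctions and round the pieces separately. As there are few pairs of junctions, some route to $t$ uses only pairs that carry substantial flow. The junctions play the role of the shattered components in \cite{CLLZ22}. The problem is to choose the lists so that, over all $F$ together, few distinct pieces end with any one arc.

Inside an optimal solution we choose each path by walking backwards, always taking the first arc that can be reached without using $F$. Fix a set of {\em stops}, and follow these paths back from an arc $e$ until they meet a stop. An uncrossing argument yields at most $Dk^2$ candidate routes for $e$, independent of $F$, with the following property. Either the path for $F$ ends with one of the candidates, or an arc of $F$ lies on one of them.

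Now take $M$ arcs $e$ at once. For each of the $Dk^2$ candidates we can choose $\sqrt M$ stops so that no arc lies on more than $\sqrt M$ of the routes. In the first case above, we move to a stop, and there are only $\sqrt M$ of them. In the second case we stay at $e$, but $e$ is now one of only $\sqrt M$ arcs whose route contains a specified arc of $F$. Either way $M$ is replaced by $\sqrt M$. After $\log\log n$ steps, $F$ determines the current arc up to a few choices, and we declare these choices to be junctions. Each step has $\poly(k,D)$ outcomes, which gives the ratio.

The optimal solution is unknown, but the argument asks only a few questions about it. We therefore run it on a Sherali--Adams solution, with expected sizes in place of sizes.

The hardness construction is a network in which these steps are really needed. It is a tree of merges in which the number of copies of a node is raised to a power at each level, so there is room for nearly $\log\log n$ levels. Each terminal has many disjoint intended paths, while all its unintended paths pass through a small set of arcs. There are no padding paths, which is why the hardness survives a loss of connectivity.

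\section{Preliminary}
\label{sec:prelim}

Logarithms are in base two, and we assume $n\ge4$ and $k,D\le n$. A path is a sequence of arcs, and $P\circ Q$ denotes concatenation.

\paragraph{Reduction to Acyclic Graphs.}
Time expansion, in the style of Ford and Fulkerson \cite{FF58}, removes cycles.

\begin{lemma}
\label{lem:dag}
It suffices to prove Theorem~\ref{thm:main} for acyclic graphs of depth at most $D$.
\end{lemma}
\begin{proof}
Let $M=kD$ and $k'=(k-1)M+1$. Create vertices $(v,i)$ for $v\in V$ and $0\le i\le M$. For each arc $uv$ and each $1\le i\le M$, create an arc from $(u,i-1)$ to $(v,i)$ of the same cost. Join a new root to each $(r,i)$, and each $(t,i)$ to a new terminal $t'$, by $k'$ parallel free arcs. The new graph is acyclic of depth at most $M+2$. We ask for connectivity $k'$.

Each of the $k$ short paths to $t$ in a $D$-shallow solution can be started at any time $0,\dots,M-D$. This gives $k(M-D+1)\ge k'$ arc-disjoint paths to $t'$. The new optimum is thus at most $M\cdot\OPT_D$.

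Conversely, project a $k'$-connected solution to $G$. The cost does not increase. A set of $k-1$ arcs of $G$ has only $k'-1$ copies, so it separates no terminal from $r$ in the projection. All parameters have grown polynomially, and the lemma follows.
\end{proof}

From here until Section~\ref{sec:hard}, the graph $G$ is acyclic of depth at most $D$.

\paragraph{Connectivity Augmentation.}
Let $H\subseteq E$ be $\ell$-connected, where $0\le\ell<k$, and set the cost of its arcs to zero. A {\em scenario} is a pair $\sigma=(t,F)$ with $t\in T$, $F\subseteq H$ and $|F|=\ell$, such that $H\setminus F$ has no path from $r$ to $t$. There are at most $n^k$ scenarios.

By Menger's theorem, a set $H'\supseteq H$ is $(\ell+1)$-connected if $H'\setminus F$ has a path from $r$ to $t$ for every scenario $(t,F)$. We show how to find such a set at expected cost $(kD)^{O(\log\log n)}\cdot\OPT$, where $\OPT$ is the optimum of the $k$-DST instance. Doing so for $\ell=0,\dots,k-1$ proves Theorem~\ref{thm:main}.

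\subsection{Sherali--Adams Solutions}

Consider finitely many variables with finite domains, together with some constraints on them. A {\em pseudo-distribution of degree $\xi$} gives a distribution $\mathcal D_S$ on assignments to $S$ for every set $S$ of at most $\xi$ variables. The support of $\mathcal D_S$ must satisfy all constraints whose variables lie in $S$. For $S'\subseteq S$, the distribution $\mathcal D_{S'}$ must be the marginal of $\mathcal D_S$. These conditions form a linear program \cite{SA90}. With $a$ variables and domains of size at most $b$, it has size $(ab)^{O(\xi)}$.

A {\em procedure} is a deterministic decision tree that reads at most $\xi$ variables. A run that reads the values $\alpha$ on the set $S$ is given probability $\mathcal D_S(\alpha)$. Summing out the last variable read, one step at a time, proves two facts. First, the probabilities of the runs add up to one. Second, if two procedures together read at most $\xi$ variables, then running them in succession gives a joint distribution with the correct marginals. This yields the following rule.

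\begin{quote}
{\bf Comparison rule.} If an event of one procedure implies an event of another in every joint run of positive probability, then the first event is at most as likely as the second.
\end{quote}

\section{Algorithm}
\label{sec:algo}

We use the parameters
\[
p=Dk^2,\qquad L=\lceil\log\log n\rceil,\qquad \Gamma=(pk)^{L+1},\qquad \beta=4\Gamma^2,
\]
\[
\mu=D\,\bigl(p(D+1)\bigr)^{L+1},\qquad \theta=\frac1{2(\beta+1)^2}.
\]
Each of $\Gamma$, $\beta$, $\mu$, $1/\theta$ and $\log n$ is at most $(kD)^{O(\log\log n)}$.

\paragraph{The Relaxation.}
For every arc $e$ and every $A\subseteq E$ with $|A|\le p$, there is a variable $P(e,A)$. Its value is either $\bot$ or a path that starts at $r$, ends with $e$, and has no arc in $A$. For every scenario $\sigma=(t,F)$, there is a variable $\last(\sigma)$ whose value is an arc entering $t$.

We call $e$ {\em $F$-alive} if $P(e,F)\ne\bot$. We impose the following constraints for every scenario $\sigma=(t,F)$ and for all choices of the arcs and sets that they name.

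\begin{itemize}
\item[(C1)] If $\last(\sigma)=e$, then $e$ is $F$-alive.
\item[(C2)] If $e'$ lies on $P(e,F)$, then $P(e',F)$ is the prefix of $P(e,F)$ that ends with $e'$.
\item[(C3)] Suppose that $e$ is $F$-alive and no arc of $A$ is. Then $P(e,A)\neq\bot$. Moreover, let $Q$ be a possibly empty suffix of $P(e,A)$ that avoids $F$. If $Q=P(e,A)$, then $P(e,F)=Q$. If $Q$ is preceded by an $F$-alive arc $s$, then $P(e,F)=P(s,F)\circ Q$.
\item[(C4)] Let $s_1,\dots,s_p$ be arcs and $A_i=\{s_1,\dots,s_i\}$. If $s_i$ lies on $P(e,A_{i-1})$ for all $1\le i\le p$, then $P(e,A_p)=\bot$.
\end{itemize}

Each constraint involves at most $p+3$ variables. We compute a pseudo-distribution of degree $\xi=20Dp(L+1)$ that minimizes
\[
\mathsf{LP}=\sum_{e\in E}c_ex_e,\qquad\text{where } x_e=\Pr[P(e,\emptyset)\ne\bot].
\]
Every procedure below reads at most $\xi/2$ variables.

\paragraph{Contexts.}
A {\em context} $C$ provides, for each arc $e$, a procedure that decides whether ``$e\in C$''. Its mass is $\mass(C)=\sum_e\Pr[e\in C]$.

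Suppose that $C$ is equipped with fixed {\em stop sets} $Z_1,\dots,Z_p\subseteq E$. The {\em unfolding of $e$ in $C$} is the following procedure. Put $A_0=\emptyset$, and do the following for $i=1,\dots,p$.
\begin{enumerate}
\item Read $P(e,A_{i-1})$, and halt if it is $\bot$.
\item Let $Q_i$ be the longest suffix of this path with no arc in $Z_i$. Halt if $Q_i$ is the whole path.
\item Let $s_i\in Z_i$ be the arc preceding $Q_i$, and put $A_i=A_{i-1}\cup\{s_i\}$.
\end{enumerate}
The suffix $Q_i$ may be empty, in which case $s_i=e$. The context $C$ has two kinds of children.
\begin{itemize}
\item For each $i\le p$, the {\em stop child} $C[i]$ is the fixed set $Z_i$.
\item For each $i\le p$ and $f\in E$, the {\em hit child} $C[i,f]$ contains $e$ if $e\in C$ and the unfolding of $e$ in $C$ defines a path $Q_i$ containing $f$.
\end{itemize}

\begin{lemma}
\label{lem:stops}
For every context $C$ and every $\tau>0$, one can compute stop sets such that $\mass(C[i])\le\mass(C)/\tau$ and $\mass(C[i,f])\le\tau$ for all $i$ and $f$.
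\end{lemma}
\begin{proof}
Suppose that $Z_1,\dots,Z_{i-1}$ have been chosen. Give a path $P$ with last arc $e$ the weight
\[
\Pr[\,e\in C\text{, and the unfolding of $e$ reads $P$ in round $i$}\,].
\]
The total weight is at most $\mass(C)$. Start with $Z_i=\emptyset$, and scan the arcs in reverse topological order. When $f$ is scanned, consider the paths that contain $f$ and have no arc of $Z_i$ after $f$. Add $f$ to $Z_i$ if their weight exceeds $\tau$.

A path is counted for at most one added arc, so $|Z_i|\le\mass(C)/\tau$. An added arc never lies on $Q_i$. For any other arc $f$, the weight examined at $f$ equals $\mass(C[i,f])$ and is at most $\tau$.
\end{proof}

We build a tree of contexts with levels $0,\dots,L+1$. The root is the fixed set $E$. At a level $j<L$ we apply Lemma~\ref{lem:stops} with $\tau=n^{2^{-j-1}}$. By induction, every context at a level $j\le L$ has mass at most $n^{2^{-j}}$. In particular, the mass at level $L$ is at most $2$. At level $L$ we take $\tau=1/(2\Gamma)$. Consequently,
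\begin{equation}
\label{eq:leaves}
\text{at level $L+1$, stop children have size at most $4\Gamma$ and hit children have mass at most $\tfrac1{2\Gamma}$.}
\end{equation}

Let $(t,F)$ be a scenario. An {\em $F$-leaf} is a context at level $L+1$ that is reached from the root using only stop children and hit children $C[i,f]$ with $f\in F$. The set $B_F$ of {\em junctions} is the union of those $F$-leaves that are stop children. It is a fixed set of arcs and does not depend on any run.

\paragraph{Traces.}
The {\em trace} of an $F$-alive arc $e$ is a procedure that maintains an arc $a$, a context $C$ and a path $S$ such that
\begin{equation}
\label{eq:inv}
a\in C,\qquad a\text{ is $F$-alive},\qquad P(e,F)=P(a,F)\circ S .
\end{equation}
Initially $a=e$, the context $C$ is the root, and $S$ is empty. While $C$ has level at most $L$, unfold $a$ in $C$. Also read all the variables $P(s_i,F)$, and read $P(a,A_p)$ if $A_p$ is defined.

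Let $i$ be the first round in which either $Q_i$ is the whole path or $s_i$ is $F$-alive. Such a round exists. Indeed, as long as $s_1,\dots,s_j$ are not $F$-alive, (C3) gives $P(a,A_j)\ne\bot$, and (C4) forbids this for $j=p$. Now proceed as follows.
\begin{itemize}
\item If $Q_i$ meets $F$, let $f$ be its first arc in $F$, and replace $C$ by $C[i,f]$.
\item Otherwise, if $Q_i$ is the whole path, finish with the output $Q_i\circ S$. By (C3), this is $P(e,F)$.
\item Otherwise, replace $(a,C,S)$ by $(s_i,C[i],Q_i\circ S)$. By (C3), this preserves \eqref{eq:inv}.
\end{itemize}
If the trace reaches level $L+1$, then $C$ is an $F$-leaf. If $C$ is a hit child, the trace is {\em lost}. If $C$ is a stop child, the trace outputs $S$, and in that case $a\in B_F$.

\paragraph{Stretches.}
The {\em procedure of a scenario} $\sigma=(t,F)$ reads $\last(\sigma)$ and $P_\sigma=P(\last(\sigma),F)$. By (C1), this is a path from $r$ to $t$ that avoids $F$. For every arc $e$ of $P_\sigma$, the procedure then reads $P(e,F)$ and runs the trace of $e$. This is legitimate by (C2). A run is {\em good} if none of these traces is lost.

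A {\em stretch} of a run is a nonempty subpath of $P_\sigma$ that contains no junction and begins either at $r$ or immediately after a junction. Every nonempty prefix of a stretch is a stretch. For each nonempty path $P$ of $G$, define
\begin{equation}
\label{eq:y}
y(P)=\max_\sigma\ \Pr[\text{the run for $\sigma$ is good and has $P$ as a stretch}].
\end{equation}
Give the empty path the value $1$. Then $y$ does not increase when a path is extended at its end.

\begin{algorithm}[H]
\caption{Raising the connectivity of $H$ by one.}
\label{alg:main}
\begin{algorithmic}[1]
\State Compute an optimal pseudo-distribution for (C1)--(C4).
\State Build the tree of contexts, and compute $y$ by \eqref{eq:y}.
\State $H'\gets H\cup\{e: x_e\ge\theta\}$.
\For{$R=\lceil (k+3)(D+1)\theta^{-1}\ln n\rceil$ independent rounds}
\State Add the output of TreeRounding$(y)$ to $H'$.
\EndFor
\State \Return $H'$.
\end{algorithmic}
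\end{algorithm}

There are $n^{O(p)}$ variables with domains of size $n^{O(D)}$, and there are $n^{O(L)}$ contexts. Each probability is computed by listing the runs of a procedure. The running time is therefore $n^{O(p\xi)}=n^{\poly(k,D)\cdot\log\log n}$.

\section{Analysis: Junction-Level Paths and $(\ell+1)$-Connectivity}
\label{sec:analysis}

\paragraph{Tree Rounding as a Black Box.}
TreeRounding is the algorithm of \cite{GKR00} on the tree of paths, as used in \cite{Lae16}. We prove the guarantee that we need in Section~\ref{sec:round}.

\begin{lemma}[Tree Rounding]
\label{lem:gkr}
TreeRounding$(y)$ returns a random set of arcs that contains each arc $e$ with probability at most $\sum_{P\text{ ends with }e}y(P)$.

Moreover, let $\mathcal G$ be a family of nonempty paths with positive weights $g(P)$ of total $\gamma\le1$. Suppose that, for every nonempty path $P'$, the members of $\mathcal G$ having $P'$ as a prefix have total weight at most $y(P')$. Then the returned set contains a member of $\mathcal G$ with probability at least $\gamma/(D+1)$.
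\end{lemma}

The analysis rests on three properties, which are proved in the two subsections below.
\begin{enumerate}
\item (Lemma~\ref{lem:valid}) $\mathsf{LP}\le\OPT$.
\item (Lemma~\ref{lem:good}) Every scenario has at most $\beta$ junctions, and its run is good with probability at least $1/2$.
\item (Lemma~\ref{lem:mult}) Every arc $e$ satisfies $\sum_{P\text{ ends with }e}y(P)\le\mu\,x_e$.
\end{enumerate}

\begin{lemma}[Connectivity]
\label{lem:conn}
The output of Algorithm~\ref{alg:main} is $(\ell+1)$-connected with probability at least $1/2$.
\end{lemma}
\begin{proof}
Fix a scenario $\sigma=(t,F)$. In a good run, list $r$, then the junctions on $P_\sigma$ in order, and then $t$. Call a pair $(a,a')\in(B_F\cup\{r\})\times(B_F\cup\{t\})$ {\em heavy} if, with probability at least $\theta$, the run is good and $a,a'$ are consecutive in its list.

The good runs that use some non-heavy pair have total probability less than $(\beta+1)^2\theta=1/2$. By Property~2, some good run uses only heavy pairs. Fix the list of this run.

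Each junction $a$ in the list lies on $P_\sigma$ with probability at least $\theta$. Whenever it does, it is $F$-alive by (C2), and so $P(a,\emptyset)\ne\bot$ by (C3). Hence $x_a\ge\theta$, and the algorithm buys $a$. Also $a\notin F$.

Let $a,a'$ be consecutive in the list. We must join the end of $a$ to the start of $a'$, and we may assume that these two vertices differ. Let $g(P)$ be the probability that the run is good, that $a,a'$ are consecutive in its list, and that the part of $P_\sigma$ strictly between them is $P$. The total weight is between $\theta$ and $1$. Every path of positive weight joins the two vertices and avoids $F$.

In any run counted by $g(P)$, every nonempty prefix $P'$ of $P$ is a stretch. By \eqref{eq:y}, the paths with prefix $P'$ therefore have total weight at most $y(P')$. Lemma~\ref{lem:gkr} shows that each round buys one of these paths with probability at least $\theta/(D+1)$. All $R$ rounds fail with probability at most $n^{-k-3}$.

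Take a union bound over at most $n^k$ scenarios and at most $D+1$ pairs for each. With probability at least $1/2$, every scenario $(t,F)$ has a path from $r$ to $t$ in $H'\setminus F$.
\end{proof}

\begin{lemma}[Cost]
\label{lem:cost}
The expected cost of the output is at most $(1/\theta+R\mu)\cdot\OPT$.
\end{lemma}
\begin{proof}
The arcs with $x_e\ge\theta$ cost at most $\mathsf{LP}/\theta$. By Lemma~\ref{lem:gkr} and Property~3, each round has expected cost at most $\mu\cdot\mathsf{LP}$. Now apply Property~1.
\end{proof}

We test the output by maximum flow computations and repeat the sampling until it is $(\ell+1)$-connected. Conditioning on success at most doubles the expected cost. The $k$ augmentations thus cost at most
\[
2k\,(1/\theta+R\mu)\cdot\OPT=(kD)^{O(\log\log n)}\cdot\OPT
\]
in expectation. Together with Lemma~\ref{lem:dag}, this proves Theorem~\ref{thm:main}.

\subsection{Feasibility of the Relaxation}

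Let $J$ be the union of $H$ and an optimal solution. For a scenario $(t,F)$, let $W_F$ be the set of arcs $e\in E$ such that no path of $J\setminus F$ starts at $r$ and ends with $e$. Thus $W_F$ contains $F$ and $E\setminus J$. For $A\subseteq E$, define
\[
\cl(A)=\bigcap\{W_F:(t,F)\text{ is a scenario and }A\subseteq W_F\},
\]
where the intersection of no sets is $E$. The next lemma depends on the fact that each $F$ is a {\em minimum} cut of $H$. It fails for arbitrary failure sets of size $\ell$.

\begin{lemma}[Short Chains]
\label{lem:chain}
Let $s_1,\dots,s_p$ be arcs and $A_i=\{s_1,\dots,s_i\}$. If $s_i\notin\cl(A_{i-1})$ for all $i$, then no set $W_F$ contains $A_p$.
\end{lemma}
\begin{proof}
Subdivide every arc of $J$ by a midpoint. For a vertex set $X$ of the resulting graph, let $d(X)$ be the number of arcs entering $X$. Call $X$ {\em tight} if $r\notin X$ and $d(Y)\ge d(X)$ for every $Y\supseteq X$ with $r\notin Y$.

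The intersection of two tight sets $X,X'$ is tight. To see this, let $Y\supseteq X\cap X'$ with $r\notin Y$. Submodularity gives
\[
d(Y\cap X)\le d(Y)+d(X)-d(Y\cup X)\le d(Y).
\]
The same argument gives $d(Y\cap X\cap X')\le d(Y\cap X)$, and $Y\cap X\cap X'=X\cap X'$.

For a scenario $(t,F)$, let $X_F$ be the set of vertices that are unreachable from $r$ once the first halves of the arcs in $F$ are deleted. The midpoint of $e\in J$ lies in $X_F$ exactly when $e\in W_F$. Clearly $d(X_F)\le\ell$. The graph $H$ has $\ell$ arc-disjoint paths from $r$ to $t$, and each of them uses an arc of $F$ and therefore enters $X_F$. Hence $X_F$ is tight.

Suppose that some $W_F$ contains $A_p$. For $0\le i\le p$, let $X_i$ be the intersection of all sets $X_F$ with $A_i\subseteq W_F$. These sets are tight and increasing. They are distinct, because the midpoint of $s_i$ lies in $X_i\setminus X_{i-1}$. Tightness gives $d(X_0)\le\dots\le d(X_p)\le\ell$. Every vertex outside $X_i$ lies outside one of the intersected sets, so it can be reached from $r$ without entering $X_i$. It follows that $X_i$ is determined by its entering arcs.

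Consider the sets $X_i$ with $d(X_i)=j$. By tightness and Menger's theorem, there are $j$ arc-disjoint paths from $r$ to the smallest of them. Each of these sets is entered exactly once by each path, and by no other arc. As the set grows, each point of entry can only move towards $r$. The paths have at most $2D$ arcs, so there are at most $2jD+1$ such sets. Therefore
\[
p+1\le\sum_{j=0}^{k-1}(2jD+1)=Dk(k-1)+k\le Dk^2=p,
\]
a contradiction.
\end{proof}

\begin{lemma}
\label{lem:valid}
$\mathsf{LP}\le\OPT$.
\end{lemma}
\begin{proof}
We give one assignment that satisfies all the constraints. Fix a linear order on $E$. Set $P(e,A)=\bot$ if $e\in\cl(A)$. Otherwise start with the path $e$. While its first vertex is not $r$, prepend the least arc outside $\cl(A)$ that enters this vertex.

Such an arc exists. The current first arc lies outside some $W_F\supseteq A$, and so does its predecessor on a path from $r$ in $J\setminus F$. The process ends because $G$ is acyclic. The resulting path lies in $J$ and avoids $A$. In particular, $P(e,\emptyset)\ne\bot$ only if $e\in J$, so the objective value is at most $\OPT$.

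Next, $\cl(F)=W_F$ for every scenario $(t,F)$. Indeed, let $F\subseteq W_{F'}$ and $e\notin W_{F'}$. A path from $r$ to $e$ in $J\setminus F'$ has no arc in $W_{F'}$, and hence avoids $F$. This shows $W_F\subseteq W_{F'}$. The $F$-alive arcs are thus exactly the arcs outside $W_F$.

Since $J$ is $k$-connected and $|F|<k$, some arc entering $t$ is $F$-alive. Taking it as $\last(\sigma)$ gives (C1). Constraint (C2) holds because each backward choice depends only on the current vertex. Constraint (C4) follows from Lemma~\ref{lem:chain}.

For (C3), the hypothesis says that $A\subseteq W_F$ and $e\notin W_F$. Then $\cl(A)\subseteq W_F$, so $P(e,A)\ne\bot$. In both cases of (C3), every arc of $Q$ is $F$-alive, and so is $s$ in the second case. Each of these arcs other than $e$ was chosen as the least arc outside $\cl(A)$ entering its head. It is then also the least such arc outside the larger set $W_F$. The construction of $P(e,F)$ therefore follows $Q$ backwards. In the second case it then takes $s$ and continues along $P(s,F)$.
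\end{proof}

\subsection{Bounding the Number of Junctions and Stretches}

\begin{lemma}
\label{lem:good}
For every scenario $(t,F)$ we have $|B_F|\le\beta$, and its run is good with probability at least $1/2$.
\end{lemma}
\begin{proof}
There are at most $(p(\ell+1))^{L+1}\le\Gamma$ $F$-leaves. By \eqref{eq:leaves}, $|B_F|\le\Gamma\cdot4\Gamma=\beta$.

If the run is not good, some trace ends at a pair $(a,C)$, where $C$ is an $F$-leaf and a hit child. For a fixed pair, this event implies $a\in C$ by \eqref{eq:inv}. By the comparison rule, its probability is at most $\Pr[a\in C]$. Summing over $a$ and $C$, and using \eqref{eq:leaves}, we get
\[
\Pr[\text{the run is not good}]\le\sum_C\mass(C)\le\Gamma\cdot\frac1{2\Gamma}=\frac12.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:mult}
For every arc $e$, we have $\sum_{P\text{ ends with }e}y(P)\le\mu\,x_e$.
\end{lemma}
\begin{proof}
Suppose that a good run for $(t,F)$ has a stretch $P$ that ends with $e$. The trace of $e$ outputs a suffix of $P(e,F)$ that is either the whole path or is preceded by a junction. By (C2), $P(e,F)$ is a prefix of $P_\sigma$. As $P$ contains no junction, it is a suffix of the output.

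The trace can be replayed without knowing the scenario, given a little advice. At each level it suffices to know the round $i$ and, if a hit child is taken, the position of $f$ on $Q_i$. The unfolding supplies everything else. This leaves $p(D+1)$ possibilities at each of the $L+1$ levels. Adding the length of $P$ gives a set $\mathcal A$ of at most $\mu$ advice strings.

For $\alpha\in\mathcal A$, let $\Pi_\alpha$ be the procedure that replays the trace of $e$ with advice $\alpha$ and outputs the indicated suffix. It outputs nothing if the advice cannot be followed. It begins by reading $P(e,\emptyset)$, and it outputs nothing if that value is $\bot$. Hence $\sum_P\Pr[\Pi_\alpha\text{ outputs }P]\le x_e$.

Split the event in \eqref{eq:y} according to the advice, and apply the comparison rule to each part. Whichever scenario attains the maximum, we obtain
\[
y(P)\le\sum_{\alpha\in\mathcal A}\Pr[\Pi_\alpha\text{ outputs }P].
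\]
Summing over $P$ proves the lemma.
\end{proof}

\section{Rounding on the Tree of Paths}
\label{sec:round}

We include the standard second-moment proof of Lemma~\ref{lem:gkr}. Arrange the paths $P$ with $y(P)>0$ in a tree. Its root is the empty path, and the parent $P^-$ of $P$ is obtained by deleting the last arc. The paths may start at any vertex of $G$.

\begin{algorithm}[H]
\caption{TreeRounding$(y)$}
\begin{algorithmic}[1]
\State Select the empty path.
\For{each nonempty path $P$ with $y(P)>0$, in order of increasing length}
\State If $P^-$ is selected, select $P$ independently with probability $y(P)/y(P^-)$.
\EndFor
\State \Return the last arcs of the nonempty selected paths.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:gkr}]
A path $P$ is selected with probability $y(P)$, which proves the first claim. All prefixes of a selected path are selected, so all its arcs are returned.

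Let $X$ be the sum of $g(P)/y(P)$ over the selected paths $P\in\mathcal G$. Then $\Exp[X]=\gamma$. Write $P\wedge P'$ for the longest common prefix of $P$ and $P'$. Both paths are selected with probability $y(P)y(P')/y(P\wedge P')$. A path has at most $D+1$ prefixes, so
\[
\Exp[X^2]=\sum_{P\in\mathcal G}g(P)\sum_{P'\in\mathcal G}\frac{g(P')}{y(P\wedge P')}\le(D+1)\gamma .
\]
Therefore $\Pr[X>0]\ge\Exp[X]^2/\Exp[X^2]\ge\gamma/(D+1)$.
\end{proof}

\section{Hardness of Approximation}
\label{sec:hard}

The notation of this section is independent of Sections~\ref{sec:algo}--\ref{sec:round}. We use the standard consequence of the PCP theorem and parallel repetition.

\begin{theorem}[\cite{ALMSS98,Raz98,Fei98}]
\label{thm:lc}
There is a constant $\gamma>0$ with the following property. Given a 3SAT formula of size $N$ and an integer $m\ge1$, one can construct in time $N^{O(m)}$ a biregular bipartite graph on $(\mathcal U,\mathcal V)$ in which the vertices of $\mathcal V$ have degree $3^m$, a set $\Lambda$ of size $7^m$, and a map $\pi_{vu}:\Lambda\to\FF_2^m$ for each edge. A labeling $\phi$ assigns elements of $\FF_2^m$ to $\mathcal U$ and elements of $\Lambda$ to $\mathcal V$. It satisfies the edge $vu$ if $\pi_{vu}(\phi(v))=\phi(u)$.

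If the formula is satisfiable, some labeling satisfies all edges. Otherwise, every labeling satisfies at most a $2^{-\gamma m}$ fraction of them.
\end{theorem}

Theorem~\ref{thm:hard} follows from a reduction with two parameters.

\begin{lemma}
\label{lem:red}
There are constants $C$ and $w_0$ with the following property. Let $\rho\ge1$ and $w\ge w_0$ be integers, and let $K=2^{\rho w}$. A 3SAT formula of size $N$ can be transformed, in time $2^{C\rho(w\log N+w^{Cw})}$, into an acyclic instance of depth at most $Cw$ such that:
\begin{itemize}
\item if the formula is satisfiable, there is a $K$-connected subgraph of cost $2$;
\item otherwise, every subgraph of cost at most $K$ gives some terminal fewer than $Cw4^\rho$ arc-disjoint paths from $r$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $N$ be large, and put $n=2^{\lceil(\log N)^{2/\eps}\rceil}$ and $\rho=\lfloor\frac14\log k(n)\rfloor$. Let $w$ be the largest integer with $w^{Cw}\le\log N$. Then $w=\Theta_\eps(\log\log n/\log\log\log n)$.

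Since $\sqrt k\ge\log\log n$, we have $Cw4^\rho\le Cw\sqrt k\le k$. Also $K\ge k^{w/8}$. The logarithm of the size of the instance is $O(w\log N\cdot\log^{1-\eps}n)$. This is at most $\log n$, because $\log^\eps n\ge\log^2N$. Pad the instance to size $n$ with isolated vertices. An algorithm that is quasi-polynomial in $n$ is also quasi-polynomial in $N$.
\end{proof}

\subsection{The Construction}

Put $c_0=\lceil7/\gamma\rceil$ and
\[
m=c_0\rho w,\qquad d=m+\rho w,\qquad h=(4c_0+4)w,\qquad q=6d/\rho=6(c_0+1)w.
\]
Apply Theorem~\ref{thm:lc} with this $m$. Let $\mathcal T$ be the complete $2^\rho$-ary tree of height $h$. Its nodes are the sequences over $[2^\rho]$ of length at most $h$, and it has $\Delta=2^{\rho h}=16^mK^4$ leaves.

For each $v\in\mathcal V$, distribute the leaves as evenly as possible among the $3^m$ edges at $v$. Each edge receives at most $2\Delta/3^m$ leaves. If the leaf $j$ is given to the edge $vu$, write $u_{v,j}=u$ and $\pi_{v,j}=\pi_{vu}$.

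\paragraph{Coordinates.}
We use a nested version of the designs of Nisan and Wigderson \cite{NW94}. The fraction of words in $[q]^d$ that agree with a fixed word in at least $\rho$ positions is at most $\binom d\rho q^{-\rho}\le(\mathrm e/6)^\rho<2^{-\rho}$. We can thus greedily choose words $a_1,\dots,a_{2^\rho}\in[q]^d$ such that any two agree in at most $\rho$ positions.

Let $\Omega=[q]^h\times[d]$. For a node $\nu=(b_1,\dots,b_i)$ of $\mathcal T$, define
\[
I_\nu=\{(\omega,s)\in\Omega:\ \omega_1=a_{b_1}(s),\dots,\omega_i=a_{b_i}(s)\}.
\]
The root has the set $\Omega$, and the set of a child is contained in that of its parent. For a leaf $j$, the set $I_j$ has exactly one element for each $s\in[d]$, so we identify $\FF_2^{I_j}$ with $\FF_2^d$. If $\nu$ is not a prefix of $j$, the two sequences differ in some entry, and therefore
\begin{equation}
\label{eq:overlap}
|I_\nu\cap I_j|\le\rho .
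\end{equation}

\paragraph{Labels.}
For large $w_0$, a Hamming ball of radius $\rho$ in $\FF_2^d$ has at most $(\mathrm e(c_0+1)w)^\rho\le2^{d-m}$ points. The greedy Gilbert--Varshamov construction gives an $m\times d$ binary matrix in which every nontrivial combination of rows has weight more than $\rho$. Let $\lambda:\FF_2^d\to\FF_2^m$ be the corresponding linear map. Each of its fibers has size $2^{d-m}=K$.

The matrix keeps rank $m$ when any $\rho$ columns are deleted. Hence $\lambda(z)$ stays uniform when at most $\rho$ coordinates of a uniform $z$ are fixed, as in the resilient functions of Chor et al.~\cite{CGH85}. By \eqref{eq:overlap}, for a uniform $x\in\FF_2^\Omega$,
\begin{equation}
\label{eq:pairwise}
\text{the values $\lambda(x|_{I_j})$, over the leaves $j$, are uniform and pairwise independent.}
\end{equation}

\paragraph{The Graph.}
As in \cite{CLNV14,LCLZ22}, labels are represented by two layers of costly arcs. The network between these layers is different. Indexing its nodes by overlapping sets is in the spirit of the lower bounds in \cite{ZK02,HKRL07}. All arcs are free unless a cost is stated.

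\begin{enumerate}
\item For $u\in\mathcal U$ and $z\in\FF_2^d$, there is an {\em input arc} from $r$ to a vertex $(u,z)$, of cost $1/(K|\mathcal U|)$.
\item For $v\in\mathcal V$, a node $\nu$ of $\mathcal T$ and $z\in\FF_2^{I_\nu}$, there is a {\em gate arc} $g(v,\nu,z)$ with two new endpoints.
\item For each leaf $j$, the tail of $g(v,j,z)$ receives an arc from $(u_{v,j},z)$. For each inner node $\nu$ and each child $\nu'$ of $\nu$, the tail of $g(v,\nu,z)$ receives an arc from the head of $g(v,\nu',z|_{I_{\nu'}})$.
\item For $v\in\mathcal V$, $x\in\FF_2^\Omega$ and $\alpha\in\Lambda$, there is an {\em output arc} from the head of $g(v,\mathrm{root},x)$ to a vertex $(v,x,\alpha)$, of cost $1/(2^{|\Omega|}|\mathcal V|)$.
\item For $v\in\mathcal V$, a leaf $j$ and $x'\in\FF_2^{\Omega\setminus I_j}$, there is a terminal $t(v,j,x')$. It receives an arc from $(v,x,\alpha)$ whenever $x$ extends $x'$ and $\lambda(x|_{I_j})=\pi_{v,j}(\alpha)$.
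\end{enumerate}

The graph is acyclic of depth at most $2h+5$. Since $|\Omega|=dq^h=\rho\cdot w^{O(w)}$, it can be built within the time stated in Lemma~\ref{lem:red}.

\subsection{Completeness and Soundness}

\begin{lemma}[Completeness]
If a labeling $\phi$ satisfies all edges, then there is a $K$-connected subgraph of cost $2$.
\end{lemma}
\begin{proof}
Buy all free arcs, the input arcs into $(u,z)$ with $\lambda(z)=\phi(u)$, and the output arcs into $(v,x,\phi(v))$. The cost is $2$.

Consider a terminal $t(v,j,x')$. Each of the $K$ vectors $z$ with $\lambda(z)=\phi(u_{v,j})$ extends $x'$ to a vector $x$. It gives a path to the terminal through $(u_{v,j},z)$, the gates $g(v,\nu,x|_{I_\nu})$ for the prefixes $\nu$ of $j$, and $(v,x,\phi(v))$. Every inner vertex of this path determines $z$, because $I_j\subseteq I_\nu$. So the $K$ paths are disjoint.
\end{proof}

\begin{lemma}[Soundness]
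If there is an $h4^\rho$-connected subgraph of cost at most $K$, then some labeling satisfies more than a $2^{-\gamma m}$ fraction of the edges.
\end{lemma}
\begin{proof}
Fix such a subgraph. Let $\mathcal L(u)$ be the set of values $\lambda(z)$ for which the input arc into $(u,z)$ is bought. Let $O_v$ be the set of pairs $(x,\alpha)$ for which the output arc into $(v,x,\alpha)$ is bought. The average of $|\mathcal L(u)|$ is at most $K^2$, and the average of $|O_v|$ is at most $K2^{|\Omega|}$.

\medskip\noindent{\em Every terminal uses its own leaf.}
Consider $t(v,j,x')$. Take all gates $g(v,\nu,x|_{I_\nu})$ such that $x$ extends $x'$, the node $\nu$ is not a prefix of $j$, and the parent of $\nu$ is a prefix of $j$. There are $h(2^\rho-1)$ such nodes. By \eqref{eq:overlap}, each contributes at most $2^\rho$ gates. The total is less than $h4^\rho$, so some bought path from $r$ to the terminal avoids all these gates.

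This path enters the terminal from a vertex $(v,x,\alpha)$ with $x$ extending $x'$. Followed backwards, it passes through the gates $g(v,\nu,x|_{I_\nu})$ along a root-to-leaf path of $\mathcal T$. That leaf must be $j$. Therefore
\begin{equation}
\label{eq:serve}
(x,\alpha)\in O_v\qquad\text{and}\qquad\lambda(x|_{I_j})=\pi_{v,j}(\alpha)\in\mathcal L(u_{v,j}).
\end{equation}

\medskip\noindent{\em Some label of $v$ agrees with many lists.}
At least half of the vertices $v$ satisfy $|O_v|\le2K2^{|\Omega|}$. Fix one of them. Let $\delta_\alpha$ be the fraction of leaves $j$ with $\pi_{v,j}(\alpha)\in\mathcal L(u_{v,j})$, and let $\delta=\max_\alpha\delta_\alpha$. Let $Y_\alpha(x)$ be the number of leaves that satisfy the second condition in \eqref{eq:serve}. By \eqref{eq:pairwise}, for a uniform $x$ the variable $Y_\alpha(x)$ has mean $\delta_\alpha\Delta/2^m$ and variance at most $\Delta/2^m$.

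The vertex $v$ has $\Delta2^{|\Omega|-d}$ terminals, and a pair $(x,j)$ determines the terminal. By \eqref{eq:serve} and the Cauchy--Schwarz inequality,
\[
\Delta2^{|\Omega|-d}\le\sum_{(x,\alpha)\in O_v}Y_\alpha(x)
\le|O_v|\,\frac{\delta\Delta}{2^m}+\sqrt{|O_v|\cdot7^m\,2^{|\Omega|}\,\frac{\Delta}{2^m}} .
\]
Divide by $\Delta2^{|\Omega|-m}$. Since $\Delta\ge8K^3\cdot14^m$, we get
\[
\frac1K\le2K\delta+\sqrt{\frac{2K\cdot14^m}{\Delta}}\le2K\delta+\frac1{2K}.
\]
So $\delta\ge1/(4K^2)$. Let $\phi(v)$ be a label attaining $\delta$. Then $\pi_{vu}(\phi(v))\in\mathcal L(u)$ for at least a $1/(8K^2)$ fraction of the edges at $v$. Label the other vertices of $\mathcal V$ arbitrarily.

\medskip\noindent{\em Decoding.}
The condition $\pi_{vu}(\phi(v))\in\mathcal L(u)$ now holds for at least a $1/(16K^2)$ fraction of all edges. By Markov's inequality and regularity, at most a $1/(32K^2)$ fraction of the edges have $|\mathcal L(u)|>32K^4$. Choose $\phi(u)$ uniformly from $\mathcal L(u)$, or arbitrarily if the list is empty. For $w_0\ge11$, the expected fraction of satisfied edges is at least
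\[
\frac1{32K^2}\cdot\frac1{32K^4}>K^{-7}\ge2^{-\gamma m}.\qedhere
\]
\end{proof}

As $h=O(w)$, the last two lemmas prove Lemma~\ref{lem:red}.

\section{Conclusion and Open Problems}
\label{sec:conclusion}

For $k,D=\log^{\Theta(1)}n$, the quasi-polynomial-time approximability of $k$-DST on $D$-shallow instances is $\exp((\log\log n)^{2\pm o(1)})$. Directions do make survivable network design harder than undirected group-connectivity, but by far less than an exponential factor.

The main open problem is to remove the dependence on $D$. Does $k$-DST admit a $(k\log n)^{O(\log\log n)}$-approximation on all directed graphs? For $k=1$ one passes to the metric closure, but for larger $k$ the shortcuts may overlap. The lengths of paths enter both Lemma~\ref{lem:chain} and Lemma~\ref{lem:mult}, so a faster way of solving the relaxation would not be enough.

Two smaller questions remain. The exponents in Theorems~\ref{thm:main} and~\ref{thm:hard} differ by a factor of $\log\log\log n$. Also, the hardness holds for $k$ as large as $2^{\log^{1-\eps}n}$, and it would be interesting to match it there by an algorithm whose running time is quasi-polynomial for every $k$.

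\end{document}
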